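\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HCat}{Ho\,\mathcal{C}}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ker}{Ker}

\title[Smooth invariance of the weight filtration]{Smooth invariance of the weight filtration for real algebraic varieties}
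\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weight complex of McCrory and Parusi\'nski is functorial for proper continuous semialgebraic maps with arc-symmetric graph. We extend its functoriality to arbitrary $C^\infty$ diffeomorphisms of compact real algebraic sets, and more generally of pairs of compact arc-symmetric sets, with no hypothesis on the singularities. Thus the weight filtration, the weight spectral sequence and the virtual Betti numbers are differentiable invariants of the set of real points. This is so although diffeomorphic algebraic sets need not admit any homeomorphism with arc-symmetric graph.

For sets of bounded complexity a bounded number of derivatives suffices. For curves one derivative suffices, while bi-Lipschitz invariance fails.
\end{abstract}

\subjclass[2020]{Primary: 14P25. Secondary: 14P10, 14P20, 14E15}

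\maketitle

Totaro \cite{totaro} found an analog of Deligne's weight filtration, with $\Z_2$ coefficients, for real algebraic varieties and compactified real analytic spaces. McCrory and Parusi\'nski \cite{MP} derived the filtration of a variety from a filtered chain complex, the \emph{weight complex}, which also determines a spectral sequence and the virtual Betti numbers \cite{virtual}. They realized this complex by Nash constructible chains, and so made it a functor on the $\AS$ (arc-symmetric) sets of Kurdyka \cite{kurdyka}. In particular it is invariant under homeomorphisms with $\AS$ graph, which generalizes Fichou's theorem that the virtual Betti numbers are Nash invariants \cite{fichou}. The theory has since been extended to classical homology \cite{MP2}, to cohomology and products \cite{LP}, and to motives \cite{ruimy}. The maps considered in all of this work are semialgebraic or analytic. Some restriction is needed, because the weight complex is not a topological invariant \cite{virtual}.

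We prove that it is a differentiable invariant. A $C^\infty$ diffeomorphism between compact $\AS$ sets induces a canonical isomorphism of their weight complexes, and these isomorphisms are compatible with the functor of \cite{MP}. The same holds for pairs, and hence for noncompact sets with a given compactification.

For nonsingular sets this is clear, since their weight filtration is pure. For singular sets one might try to replace the diffeomorphism by an analytic one, as Fichou and Shiota \cite{FS} do for functions with normal crossings. In general this is impossible. A diffeomorphism sees only the real points, so it need not preserve the equations of the set or its algebraic singular locus. We give two diffeomorphic compact algebraic surfaces that are not related by any homeomorphism with $\AS$ graph. Our proof constructs instead a diagram of closed manifolds that computes the weight complex and to which every diffeomorphism lifts.

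In section \ref{statement} we recall the weight complex and state the results.

In section \ref{odd} we compute the weight complex from maps whose fibers have odd Euler characteristic. The resulting diagrams are modeled on the hypercoverings of Deligne \cite{deligne} and the hyperenvelopes of Gillet and Soul\'e \cite{GS}.

In section \ref{resolution} we lift diffeomorphisms to Temkin's functorial resolution \cite{temkin} of the normalization, and we prove the main theorem. The lifting depends on a lemma about quotients of smooth functions, which is proved in the Appendix.

In section \ref{finite} we treat diffeomorphisms of finite class. We obtain $C^1$ invariance only for curves; in higher dimensions we leave that question open.

\section{The weight complex and diffeomorphisms}\label{statement}

\subsection{Arc-symmetric sets}

A semialgebraic set $A\subset\R^n$ is an \emph{$\AS$ set} if every analytic arc $\gamma$ in $\R\mathbb P^n$ with $\gamma(t)\in A$ for small $t<0$ also has $\gamma(t)\in A$ for small $t>0$. Equivalently, $\one_A$ is a Nash constructible function. An \emph{$\AS$ map} is a map with $\AS$ graph. By a \emph{Nash manifold} we mean a compact Nash submanifold of an affine space, whose components may have different dimensions. Algebraic sets and Nash manifolds are $\AS$ sets.

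We write $\chi$ for the Euler characteristic with compact supports, and $u_*$ for integration with respect to $\chi$ along the fibers of $u$. We use the following facts; see \cite[\S\S2, 4]{parusinski} and \cite[\S\S3.1, 3.2]{MP}.
\begin{enumerate}
\item[(A1)] The $\AS$ sets are stable under Boolean operations, products, and inverse images by $\AS$ maps. Nash constructible functions are stable under products, and under pullback and pushforward by $\AS$ maps.
\item[(A2)] The set on which a Nash constructible function is odd is an $\AS$ set.
\item[(A3)] If $A$ is an $\AS$ set and $C$ is a connected semialgebraic analytic submanifold, then $C\cap A$ or $C\setminus A$ has dimension less than $\dim C$.
\end{enumerate}

\subsection{The weight complex}

All chains have coefficients in $\Z_2$. Let $\HCat$ be the category of bounded complexes with bounded increasing filtration, localized at the filtered quasi-isomorphisms. The \emph{canonical filtration} of a complex $K_*$ has $F^{can}_pK_q$ equal to $K_q$, $\Ker\partial_q$ or $0$ according as $q>-p$, $q=-p$ or $q<-p$.

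Let $X$ be a locally compact $\AS$ set. We identify the group $C_k(X)$ of semialgebraic chains with the semialgebraic functions $X\to\Z_2$ supported in dimension $\le k$, modulo those supported in dimension $<k$. For $-k\le p\le0$, a chain $c$ lies in $\Na_pC_k(X)$ if there is a function $\psi:X\to2^{k+p}\Z$ such that, off a semialgebraic set of dimension $<k$,
\begin{equation}\label{nash}
\psi\text{ agrees with a Nash constructible function and }c\equiv 2^{-k-p}\psi\pmod 2.
\end{equation}
We have $\Na_0C_k=C_k$, and we put $\Na_{-k-1}C_k=0$. The following results are Theorems 3.6 and 3.7 and Corollary 3.11 of \cite{MP}.
\begin{enumerate}
\item[(N1)] The filtered complex $\Na C_*(X)$ is functorial for proper continuous $\AS$ maps. If $X'$ is a closed $\AS$ subset of $X$, then $\Na_pC_*(X\setminus X')=\Na_pC_*(X)/\Na_pC_*(X')$.
\item[(N2)] For a Nash manifold $M$, the identity $\Na C_*(M)\to F^{can}C_*(M)$ is a filtered quasi-isomorphism.
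\item[(N3)] If $X$ is the set of real points of a variety, $\Na C_*(X)$ represents the weight complex of the variety.
\end{enumerate}
A \emph{compact $\AS$ pair} $(X,X')$ consists of compact $\AS$ sets $X'\subset X\subset\R^n$. Its \emph{weight complex} is $\Na C_*(X,X')=\Na C_*(X\setminus X')$, with homology $H_*(X,X')$. The real points of a projective variety and of a closed subvariety form such a pair, by \cite[3.4.4]{BCR}.

\subsection{The invariance theorems}

A map between compact subsets of $\R^n$ and $\R^m$ is of \emph{class $C^k$} if it extends to a $C^k$ map $\R^n\to\R^m$. It is a \emph{$C^k$ diffeomorphism} if it has an inverse of class $C^k$. A diffeomorphism of pairs is required to satisfy $f(X')=Y'$. These maps are not assumed to be semialgebraic. \emph{Smooth} means $C^\infty$.

\begin{thm}\label{main}
Every smooth diffeomorphism $f:(X,X')\to(Y,Y')$ of compact $\AS$ pairs determines an isomorphism
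$$
\W(f):\Na C_*(X,X')\to\Na C_*(Y,Y')
$$
in $\HCat$, with the following properties:
\begin{enumerate}
\item On homology, $\W(f)$ induces $f_*:H_*(X,X')\to H_*(Y,Y')$.
\item $\W(f_2\circ f_1)=\W(f_2)\circ\W(f_1)$.
\item If $h$ is another such diffeomorphism, and $u,v$ are continuous $\AS$ maps of pairs with $f\circ u=v\circ h$, then $\W(f)\circ u_*=v_*\circ\W(h)$.
\item If $f$ is an $\AS$ map, then $\W(f)$ is the morphism $f_*$ of {\rm(N1)}.
\end{enumerate}
\end{thm}

We say that a set has \emph{complexity at most $e$} if it lies in $\R^n$ with $n\le e$, and is given by a Boolean combination of sign conditions on at most $e$ polynomials of degree at most $e$.

\begin{thm}\label{bounded}
For every $e$ there is an integer $k$ with the following property. If $f:(X,X')\to(Y,Y')$ is a $C^k$ diffeomorphism of compact $\AS$ pairs, and the four sets have complexity at most $e$, then $f_*$ on homology is induced by an isomorphism $\Na C_*(X,X')\to\Na C_*(Y,Y')$ in $\HCat$.
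\end{thm}

The weight filtration, the weight spectral sequence and the virtual Betti numbers are all defined from the weight complex \cite[\S1.3]{MP}. Hence we obtain the following.

\begin{cor}
Let $f$ be as in Theorem \ref{main} or Theorem \ref{bounded}. Then $f_*$ is an isomorphism of the weight filtrations of $X\setminus X'$ and $Y\setminus Y'$. These sets have isomorphic weight spectral sequences and the same virtual Betti numbers. The group of smooth diffeomorphisms of a compact $\AS$ set acts on its weight spectral sequence.
\end{cor}

The next example shows that this invariance does not reduce to (N1).

\begin{example}\label{umbrella}
Let $T=\R\mathbb P^1\times\R\mathbb P^1$, embedded as $S^1\times S^1$. Let $\gamma_0(\theta)$ parametrize the circle $S^1\times\{1\}$, and let $\gamma_1(\theta)$ parametrize the unit circle of the affine chart $\R^2\subset T$. Define compact algebraic subsets of $T\times\R^2$ by
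$$
U_i=\{(\gamma_i(\theta),x,y)\ ;\ y^2=x^2(\cos\theta-x^2)\},\qquad X_i=(T\times0)\cup U_i .
$$
The part of $U_i$ with $\cos\theta\le0$ lies in $T\times0$. Any two smoothly embedded closed arcs in $T$ are ambient isotopic, so there is a diffeomorphism $h$ of $T$ with $h\gamma_0(\theta)=\gamma_1(\theta)$ for $\cos\theta\ge0$. Then $h\times\mathrm{id}$ is a smooth diffeomorphism $X_0\to X_1$.

The two-dimensional part of $U_i$ is the image, under $y=xz$, of the connected nonsingular surface $x^2+z^2=\cos\theta$. This image contains half of the circle $\gamma_i$. By (A3), a closed $\AS$ subset of $X_i$ of dimension two therefore contains $T$ or $U_i$. So $T$ and $U_i$ are the minimal such subsets, and only $T$ is a manifold. An $\AS$ homeomorphism $X_0\to X_1$ would map $T$ to $T$ and $T\cap U_0$ to $T\cap U_1$. This is impossible, since $\gamma_1$ separates $T$ and $\gamma_0$ does not.
\end{example}

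\section{Odd hypercovers}\label{odd}

\subsection{Odd covers}

Let $L$ be a compact $\AS$ set. An \emph{odd cover} of $L$ is a continuous $\AS$ map $M\to L$, with $M$ a Nash manifold, whose restriction to some union of components of $M$ has a fiber of odd Euler characteristic over every point of $L$.

\begin{lem}\label{section}
Let $u:A\to L$ be an $\AS$ map of $\AS$ sets such that $\chi(u\inv(x))$ is odd for all $x\in L$. There is an $\AS$ set $B\subset A$ that meets every fiber in a finite set of odd cardinality.
\end{lem}

\begin{proof}
Passing to the graph, we assume that $A\subset L\times\R^m$ and that $u$ is the projection.

Let $m=1$. By (A3) each fiber $A_x\subset\R$ is finite or cofinite. Let $e$ bound the number of points of a finite fiber, and the number of points missing from a cofinite one. Then $A_x$ is cofinite exactly when it contains more than $e$ of the integers $0,\dots,2e$. In that case let $B_x$ consist of the least of these integers in $A_x$. Otherwise let $B_x=A_x$. By (A1) the set $B$ is $\AS$.

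For $m>1$, let $A'\subset L\times\R^{m-1}$ be the set of points over which the fiber of $A$ has odd Euler characteristic. It is $\AS$ by (A2), and $\chi(A'_x)\equiv\chi(A_x)\pmod2$ by Fubini's formula. Choose $B'\subset A'$ by induction, and apply the case $m=1$ to the part of $A$ over $B'$.
\end{proof}

\subsection{Descent for Nash constructible chains}

A \emph{semisimplicial manifold} $M_\bullet$ over a compact $\AS$ set $X=M_{-1}$ consists of Nash manifolds $M_j$, $j\ge0$, and continuous $\AS$ maps $d_i:M_j\to M_{j-1}$, $0\le i\le j$, with $d_id_l=d_{l-1}d_i$ for $i<l$. Put $L_0=X$ and
$$
L_j=\{(x_0,\dots,x_j)\in(M_{j-1})^{j+1}\ ;\ d_ix_l=d_{l-1}x_i\text{ for }i<l\},\qquad j\ge1.
$$
This is a compact $\AS$ set that depends only on the levels below $j$. We call $M_\bullet$ an \emph{odd hypercover} if each map $(d_0,\dots,d_j):M_j\to L_j$ is an odd cover.

\begin{prop}\label{descent}
If $M_\bullet$ is an odd hypercover of $X$, then for all $p$ and $k$ the sequence
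$$
\cdots\to\Na_pC_k(M_1)\to\Na_pC_k(M_0)\to\Na_pC_k(X)\to0,
$$
with differential $\delta=\sum_i d_{i*}$, is exact.
\end{prop}

\begin{proof}
By Lemma \ref{section}, choose $\AS$ sets $B_j\subset M_j$ with finite fibers of odd cardinality over $L_j$. For $\tau\in M_{j+1}$ and $I\subset\{0,\dots,j+1\}$, let $\tau_I\in M_{|I|-1}$ be the face of $\tau$ with vertices $I$. For $j\ge-1$ consider the $\AS$ set
$$
K_j=\{\tau\in M_{j+1}\ ;\ \tau_I\in B_{|I|-1}\text{ whenever }0\in I\}.
$$
For $0\le i\le j$ we have $d_{i+1}K_j\subset K_{j-1}$ and $d_0d_{i+1}=d_id_0$.

Fix $\sigma\in M_j$. To give $\tau\in K_j$ with $d_0\tau=\sigma$ is to choose the faces $\tau_I$ with $0\in I$, one at a time, in any order compatible with inclusion. At each step the boundary of $\tau_I$ is a point of $L_{|I|-1}$ that has already been determined, so there is an odd number of choices. We may begin with the sets $I$ that omit $i+1$. Therefore:
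\begin{enumerate}
\item[(a)] The number of $\tau\in K_j$ with $d_0\tau=\sigma$ is finite and odd.
\item[(b)] If $\tau'\in K_{j-1}$ and $d_0\tau'=d_i\sigma$, then the number of $\tau\in K_j$ with $d_0\tau=\sigma$ and $d_{i+1}\tau=\tau'$ is odd.
\end{enumerate}

For a semialgebraic function $c$ on $M_j$, put $s(c)=\one_{K_j}\cdot(c\circ d_0)$. By (a), $s$ does not increase the dimension of the support, so it defines a map $C_k(M_j)\to C_k(M_{j+1})$. If $\psi$ and $c$ satisfy \eqref{nash}, then so do $s(\psi)$ and $s(c)$, by (A1). Thus $s$ preserves $\Na_p$. Finally (a), (b) and Fubini's formula give, modulo $2$,
$$
d_{0*}s=\mathrm{id},\qquad (d_{i+1})_*s=s\,d_{i*}\quad(0\le i\le j).
$$
Hence $\delta s+s\delta=\mathrm{id}$.
\end{proof}

\subsection{A topological model of the weight complex}

A semisimplicial manifold over a pair $(X,X')$ is one over $X$, together with unions of components $M'_j\subset M_j$ that form a semisimplicial manifold over $X'$. It is an \emph{odd hypercover} of the pair if both $M_\bullet$ and $M'_\bullet$ are odd hypercovers. For a functor $G_*$ with values in filtered complexes, let $\Tot G_*$ be the total complex of $G_*(M_\bullet)/G_*(M'_\bullet)$, filtered term by term.

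Let $S_*$ be the singular chain complex, and $S^{sa}_*$ the subcomplex generated by semialgebraic simplices. For compact semialgebraic sets, the inclusion $S^{sa}_*\to S_*$ and the map $S^{sa}_*\to C_*$, $\sigma\mapsto\sigma_*[\Delta]$, are quasi-isomorphisms, by triangulation and simplicial approximation. For an odd hypercover of $(X,X')$ we thus have maps
\begin{multline}\label{zigzag}
\Tot F^{can}S_*\leftarrow\Tot F^{can}S^{sa}_*\rightarrow\Tot F^{can}C_*\\
\leftarrow\Tot\Na C_*\rightarrow\Na C_*(X,X').
\end{multline}
Each is a quasi-isomorphism on every step of the filtration. For the third map this follows from (N2), and for the last from Proposition \ref{descent} and (N1).

To obtain bounded complexes, fix $\ell>\dim X$. Truncate each complex $T_*$ in \eqref{zigzag} by replacing $T_\ell$ with $T_\ell/\Ker\partial$ and the higher terms with zero, and use the quotient filtration. This preserves $H_k(F_pT_*)$ for $k<\ell$ and kills it for $k\ge\ell$. It does not change $\Na C_*(X,X')$. Let $T(M_\bullet)$ be the truncation of $\Tot F^{can}S_*$. We have proved the following.

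\begin{cor}\label{model}
For an odd hypercover $M_\bullet$ of $(X,X')$ there is an isomorphism
$$
\epsilon_M:T(M_\bullet)\to\Na C_*(X,X')
$$
in $\HCat$. It is natural for continuous $\AS$ maps of hypercovers, it is compatible with increasing $\ell$, and on homology it is induced by the augmentation $M_0\to X$. The complex $T(M_\bullet)$ depends only on the topological pairs $(M_j,M'_j)$, $j\le\ell$, and their face maps.
\end{cor}

\section{Resolution of diffeomorphisms}\label{resolution}

\subsection{The resolution of an arc-symmetric set}\label{resdef}

We use Temkin's theorem \cite[Theorem 1.1.11]{temkin}, applied to the reduced singular locus. \emph{To every reduced quasi-excellent noetherian scheme $Z$ over $\mathbb Q$ one can assign a finite sequence of blowups $\tilde Z\to Z$, with centers over the singular locus, such that $\tilde Z$ is regular and the preimage of the singular locus is supported on a simple normal crossing divisor. For a regular morphism $Z'\to Z$, the sequence of $Z'$ is the pullback of the sequence of $Z$ with the empty blowups omitted.} Here regular means flat with geometrically regular fibers. An example is the morphism $\Spec\Oh_{Z,z}\to Z$, where $\Oh_{Z,z}$ is a completed local ring of a variety.

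Let $X\subset\R^n$ be a compact $\AS$ set, and let $A\subset X$ be an $\AS$ set of dimension at most $d$. Let $V$ be the union of the $d$-dimensional components of the Zariski closure of $A$, as a reduced affine scheme over $\R$. Let $V_0$ be its normalization and $\tilde V$ the above resolution of $V_0$. Then $\tilde V(\R)$ is a nonsingular algebraic set, and $\pi:\tilde V(\R)\to\R^n$ is proper.

By (A3), each component of $\tilde V(\R)$ is either contained in or disjoint from $\pi\inv(A)$, up to a set of dimension $<d$. Let $M^d(A)$ be the union of the components of the first kind. Its image is the set of points of the closure of $A$ at which $A$ has local dimension $d$. In particular the image lies in $X$, so $M^d(A)$ is compact. Since $\tilde V\to V$ is birational,
\begin{equation}\label{generic}
\pi_*\one_{M^d(A)}=\one_A\quad\text{off a set of dimension }<d.
\end{equation}

\subsection{The lifting theorem}

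\begin{thm}\label{lift}
Let $f:X\to Y$ be a smooth diffeomorphism of compact $\AS$ sets. Suppose that $A\subset X$ and $B=f(A)$ are both $\AS$ sets, of dimension at most $d$. Then $f$ has a unique continuous lift $M^d(A)\to M^d(B)$, and this lift is a smooth diffeomorphism.
\end{thm}

\begin{proof}
Put $M=M^d(A)$ and $N=M^d(B)$. Let $W$, $W_0$, $\tilde W$ be the schemes attached to $B$. Since $f$ preserves local dimension, the smooth map $\varphi=f\circ\pi$ sends $M$ into $W(\R)$. We lift $\varphi$ first to $W_0$ and then through the blowups.

For $a\in M$ let $\Oh_a\cong\R[[s_1,\dots,s_d]]$ be the completed local ring of $\tilde V$ at $a$. A smooth map from $M$ to the real points of a variety $Z$ has a Taylor expansion at $a$, which is a morphism $\Spec\Oh_a\to Z$.

\smallskip
\emph{Step 1. Formal branches.} Consider the Taylor homomorphisms
$$
\hat\pi_a:\Oh_{V,\pi(a)}\to\Oh_a,\qquad\hat\varphi_a:\Oh_{W,\varphi(a)}\to\Oh_a.
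$$
We have $\varphi=F\circ\pi$ and $\pi=G\circ\varphi$, where $F$ and $G$ are smooth extensions of $f$ and $f\inv$. So the two homomorphisms have the same image $\Lambda$, a complete local domain.

Let $d'=\dim\Lambda\le d$. The ring $\Lambda$ is finite over a power series subring $\R[[z_1,\dots,z_{d'}]]$. Differentiating minimal polynomials, we see that the differentials of the elements of $\Lambda$ lie in the span of $dz_1,\dots,dz_{d'}$ over the fraction field of $\Oh_a$. But the differentials of the coordinates of $\pi$ span a space of dimension $d$, because $\pi$ has generic rank $d$. Hence $d'=d$, and the kernels of $\hat\pi_a$ and $\hat\varphi_a$ are minimal primes. A non-zero-divisor stays one after completion, so it lies in no minimal prime. We conclude:
\begin{equation}\label{nonflat}
\text{if $q\in\R[W]$ is not a zero divisor, then $q\circ\varphi$ is nowhere flat.}
\end{equation}
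Here flat means that the Taylor series vanishes. In particular $q\circ\varphi\ne0$ on a dense open subset of $M$.

\smallskip
\emph{Step 2. The normalization.} The ring $\R[W_0]$ is generated over $\R[W]$ by finitely many integral fractions $p_i/q$, with $q$ not a zero divisor. By \eqref{nonflat} and compactness, the order of vanishing of $q\circ\varphi$ is bounded. Lemma \ref{quotient} shows that each function $(p_i\circ\varphi)/(q\circ\varphi)$ extends smoothly to $M$. By density these extensions satisfy the equations of $W_0$. They define a smooth lift $\varphi_0:M\to W_0(\R)$ of $\varphi$.

Fix $a\in M$, and let $\Lambda'$ be the integral closure of $\Lambda$ in its fraction field. Normalization of varieties commutes with completion, so $\Oh_{W_0,\varphi_0(a)}$ is the normalization of $\Oh_{W,\varphi(a)}/\mathfrak p$ for some minimal prime $\mathfrak p$. The Taylor homomorphism of $\varphi_0$ extends $\hat\varphi_a$. Thus $\mathfrak p\subset\Ker\hat\varphi_a$, and equality holds by Step 1. It follows that this homomorphism maps $\Oh_{W_0,\varphi_0(a)}$ isomorphically onto $\Lambda'$, which is therefore a subring of $\Oh_a$. The same argument applies to $M\to V_0(\R)$.

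With $Z_0=\Spec\Lambda'$, we obtain morphisms
$$
\iota:\Spec\Oh_a\to Z_0,\qquad\alpha:Z_0\to V_0,\qquad\beta:Z_0\to W_0.
$$
The morphism $\iota$ is dominant, $\alpha$ and $\beta$ are regular, and $\alpha\iota$ and $\beta\iota$ are the Taylor expansions of $M\to V_0(\R)$ and of $\varphi_0$.

\smallskip
\emph{Step 3. The blowups.} Resolve the disjoint union $V_0\sqcup W_0$. This gives sequences $V_i$ and $W_i$ of the same length, with possibly empty centers $C_i\subset V_i$ and $D_i\subset W_i$, that end in $\tilde V$ and $\tilde W$. Their numbering does not depend on $a$. Apply functoriality to $\alpha\sqcup\beta$ and to the folding map $Z_0\sqcup Z_0\to Z_0$. It shows that $\alpha$ and $\beta$ pull the two sequences back to the same sequence $Z_i$, with the same center at each step. Let $\alpha_i:Z_i\to V_i$ and $\beta_i:Z_i\to W_i$ be the projections.

Let $\pi_i:M\to V_i(\R)$ be the natural map. Since $Z_i=Z_0\times_{V_0}V_i$, the Taylor expansion of $\pi_i$ at $a$ is $\alpha_i\iota_i$ for a lift $\iota_i:\Spec\Oh_a\to Z_i$ of $\iota$. Suppose that $\varphi_0$ has a smooth lift $\varphi_i:M\to W_i(\R)$. Its Taylor expansion at $a$ and the morphism $\beta_i\iota_i$ both lift $\beta\iota$. Now $\beta\iota$ sends the generic point to a generic point of $W_0$, over which $W_i\to W_0$ is an isomorphism. So the two lifts are equal. Consequently, for every $a$,
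\begin{equation}\label{ideals}
\varphi_i^*(\mathcal I_{D_i})\,\Oh_a=\pi_i^*(\mathcal I_{C_i})\,\Oh_a .
\end{equation}

The pullback of $\mathcal I_{C_i}$ to $\tilde V$ is invertible and cosupported on a simple normal crossing divisor. Locally on $M$ it is therefore generated by a monomial $s^\kappa$ in analytic coordinates. Let $g_0,\dots,g_r$ be local generators of $\mathcal I_{D_i}$. By \eqref{ideals}, each $g_j\circ\varphi_i$ vanishes to order at least $\kappa_l$ along $\{s_l=0\}$. Hadamard's lemma gives $g_j\circ\varphi_i=s^\kappa v_j$ with $v_j$ smooth. By \eqref{ideals} again, the $v_j$ have no common zero.

The smooth map $(\varphi_i,[v_0:\dots:v_r])$ takes values in the blowup $W_{i+1}$ wherever $s^\kappa\neq0$, and hence everywhere. These local lifts agree on dense sets, so they glue to a smooth lift $\varphi_{i+1}$. By induction $\varphi$ has a smooth lift $g:M\to\tilde W(\R)$.

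\smallskip
\emph{Step 4. Conclusion.} Choose a non-zero-divisor $q\in\R[W]$ such that $\tilde W\to W$ is an isomorphism over $\{q\ne0\}$ and every real point over $B\cap\{q\ne0\}$ belongs to $N$. By \eqref{nonflat}, the points $a$ with $\pi(a)\in A$ and $q(\varphi(a))\ne0$ are dense in $M$. Therefore $g(M)\subset N$, and $g$ is the only continuous lift of $\varphi$. In the same way $f\inv$ has a smooth lift $N\to M$. By uniqueness, applied to the identity maps, it is inverse to $g$.
\end{proof}

\subsection{An invariant odd cover}

The usual hyperresolution continues by resolving the singular locus, which $f$ need not preserve (Example \ref{umbrella}). We use instead the set on which \eqref{generic} fails modulo $2$.

\begin{prop}\label{cover}
Every compact $\AS$ set $X$ has an odd cover $R(X)\to X$ such that each smooth diffeomorphism $f:X\to Y$ lifts to a smooth diffeomorphism $R(f):R(X)\to R(Y)$, compatibly with composition.
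\end{prop}

\begin{proof}
Put $A_d=X$ for $d=\dim X$. Given an $\AS$ set $A_d\subset X$ of dimension at most $d$, with resolution $\pi_d:M^d(A_d)\to X$, put
$$
A_{d-1}=\{x\in X\ ;\ \one_{A_d}(x)+\chi(\pi_d\inv(x))\text{ is odd}\}.
$$
This set is $\AS$ by (A2), and it has dimension $<d$ by \eqref{generic}. Thus $A_{-1}$ is empty. Summing over $d$ gives $\one_X\equiv\sum_d\pi_{d*}\one\pmod2$. So $R(X)=\bigsqcup_dM^d(A_d)$ is an odd cover.

Let $B_d\subset Y$ be the corresponding sets, and suppose that $f(A_d)=B_d$. By Theorem \ref{lift}, $f$ lifts uniquely to a diffeomorphism $M^d(A_d)\to M^d(B_d)$. The fibers over $x$ and $f(x)$ are then homeomorphic compact sets, so $f(A_{d-1})=B_{d-1}$. The proposition follows by descending induction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Two semisimplicial manifolds, over $(X,X')$ and $(Y,Y')$, are \emph{matched} if we are given smooth diffeomorphisms between their levels that commute with the face maps, identify the primed parts, and equal $f$ in level $-1$.

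Any semisimplicial manifold $P_\bullet$ over $(X,X')$, possibly empty, can be enlarged to an odd hypercover $M_\bullet$. Suppose the levels below $j$ are constructed, and let $L'_j\subset L_j$ be the sets that they define. Put
\begin{equation}\label{enlarge}
M'_j=P'_j\sqcup R(L'_j),\qquad M_j=P_j\sqcup R(L'_j)\sqcup R(L_j).
\end{equation}
On the new components, the face maps are the coordinates of the map to $L_j$. If $P_\bullet$ and $Q_\bullet$ are matched, then so are their enlargements $M_\bullet$ and $N_\bullet$. Indeed, the diffeomorphism $(M_{j-1})^{j+1}\to(N_{j-1})^{j+1}$ restricts to smooth diffeomorphisms of the sets $L_j$ and $L'_j$, and Proposition \ref{cover} lifts them.

In particular there are matched odd hypercovers $g:M_\bullet\to N_\bullet$. Using Corollary \ref{model}, we define
$$
\W(f)=\epsilon_N\circ T(g)\circ\epsilon_M\inv .
$$
This isomorphism satisfies (1), because $g$ commutes with the augmentations.

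Let $h,u,v$ be as in (3). Choose any matched odd hypercovers for $f$ and any for $h$. By means of $u$ and $v$, regard the latter as matched semisimplicial manifolds over $(X,X')$ and $(Y,Y')$. Take their disjoint union with the former and enlarge it by \eqref{enlarge}. The result defines an isomorphism $\W'(f)$. The inclusions of the two summands are $\AS$ maps that commute with the matchings. So the naturality of $\epsilon$ gives
$$
\W'(f)=\W(f),\qquad\W'(f)\circ u_*=v_*\circ\W(h).
$$
This proves (3). Taking $h=f$, with $u$ and $v$ the identity maps, shows that $\W(f)$ is independent of all choices.

The enlargements of the empty semisimplicial manifolds are matched by every diffeomorphism, and these matchings can be composed. This gives (2) and $\W(\mathrm{id})=\mathrm{id}$. Finally, (4) is the case $h=u=\mathrm{id}$, $v=f$ of (3). \qed

\section{Finite differentiability}\label{finite}

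\subsection{Proof of Theorem \ref{bounded}}

Suppose that the theorem fails for some $e$. For each $\nu$ choose a counterexample $f_\nu:(X_\nu,X'_\nu)\to(Y_\nu,Y'_\nu)$ of class $C^\nu$. Fix a nonprincipal ultrafilter on the indices; ``almost all'' refers to it. Let ${}^*\R$ be the corresponding ultrapower of $\R$, a real closed field. A sequence of sets of bounded complexity defines a semialgebraic set over ${}^*\R$, and every such set arises in this way.

Call a sequence of maps \emph{smooth} if, for each $r$, almost all of its terms are of class $C^r$. A smooth sequence has a Taylor series with coefficients in ${}^*\R$ at each ${}^*\R$-point, and these series obey the chain rule. The sequences $(f_\nu)$ and $(f_\nu\inv)$ are smooth.

We claim that Theorem \ref{lift} holds for smooth sequences and sets of bounded complexity. Given $A=(A_\nu)$, form $V$, $V_0$ and $\tilde V$ over the field ${}^*\R$. These varieties and the maps between them involve finitely many coefficients. Choosing representatives, we get real algebraic sets $\tilde V_\nu(\R)$ and maps $\pi_\nu$ of bounded complexity. For almost all $\nu$ the set $\tilde V_\nu(\R)$ is nonsingular, and $\pi_\nu$ is proper and generically bijective onto $V_\nu(\R)$, which contains $A_\nu$ up to a set of dimension $<d$. Indeed, these are first order conditions on the coefficients. Select components $M_\nu$ as in section \ref{resdef}. They satisfy \eqref{generic}, and they have bounded complexity by semialgebraic triviality \cite[9.3.2]{BCR}. Do the same for $B=(f_\nu(A_\nu))$.

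The arguments about completed local rings in Theorem \ref{lift} apply without change over ${}^*\R$. That proof divides smooth functions in two places, and we check both.

In Step 2, the Taylor series of $q\circ\varphi$ is nonzero at every ${}^*\R$-point of $M$. Hence there is an integer $m$ such that, for almost all $\nu$, the function $q_\nu\circ\varphi_\nu$ vanishes to order at most $m$ everywhere. Otherwise we could choose points $a_\nu$ at which the order tends to infinity along the ultrafilter, and the Taylor series at $(a_\nu)$ would be zero. The degrees of the integral equations do not depend on $\nu$. Since the class $k$ in Lemma \ref{quotient} depends only on $m$, $r$ and these degrees, the quotients form smooth sequences.

In Step 3, finitely many Zariski open charts suffice, each with a fixed monomial $s^\kappa$. The required vanishing along $\{s_l=0\}$, and the absence of common zeros of the $v_j$, are conditions on a bounded number of derivatives. They hold at all ${}^*\R$-points, so by \L o\'s's theorem they hold at all real points for almost all $\nu$. Division by $s^\kappa$ loses at most $|\kappa|$ derivatives, so the $v_j$ are smooth sequences. Step 4 then applies for almost all $\nu$, and the claim follows.

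The operations that define $A_{d-1}$ and $L_j$ preserve bounded complexity. So the proof of Proposition \ref{cover} and the construction \eqref{enlarge}, with $P_\bullet$ empty, can be carried out for sequences through level $\ell=e+1$. This takes finitely many steps. For almost all $\nu$ we obtain the levels $j\le\ell$ of odd hypercovers of $(X_\nu,X'_\nu)$ and $(Y_\nu,Y'_\nu)$, together with compatible homeomorphisms over $f_\nu$. Complete the two hypercovers separately by \eqref{enlarge}. Corollary \ref{model} now gives an isomorphism of the weight complexes that induces $f_{\nu*}$, a contradiction. \qed

\subsection{Curves}

Koike and Parusi\'nski \cite{KP} proved that $C^1$ equivalence of analytic function germs in two variables implies blow-analytic equivalence, whereas bi-Lipschitz equivalence does not. The weight complex of curves has the same threshold.

\begin{prop}\label{curves}
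If $\dim X\le1$, the conclusion of Theorem \ref{bounded} holds for every $C^1$ diffeomorphism, whatever the complexity.
\end{prop}

\begin{proof}
Two half-branches of $X$ at a point are \emph{paired} if they are the halves of an injective analytic arc. The group $\Na_{-1}C_1(X)$ consists of the cycles that contain, with each half-branch, its partner. Give $(X,X')$ the structure of a graph and subgraph, and transport it by $f$. The cellular chains contain all $1$-cycles, so with the induced filtration they compute the weight complex. It therefore suffices to show that $f$ preserves the pairing at each point.

If $F$ and $G$ are $C^1$ extensions of $f$ and $f\inv$, then
$$
(x,y)\mapsto(x-G(y+F(x)),\,y+F(x))
$$
is an ambient $C^1$ diffeomorphism that sends $(x,0)$ to $(0,f(x))$ for $x\in X$. After an affine change we may thus assume that the point is $0=f(0)$ and that
\begin{equation}\label{tangent}
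f(a)-f(b)=a-b+o(|a-b|)\qquad(a,b\to0).
\end{equation}
Choose a linear form $t$ that vanishes on no tangent direction of $X$ at $0$. Parametrize each half-branch by a Puiseux series in $\tau=|t|$; these parametrizations are Lipschitz. Let $X_\pm$ and $Y_\pm$ be the finite sets of series so obtained on the sides $\pm t>0$. Then $f$ induces bijections $\phi:X_\pm\to Y_\pm$.

For distinct $\gamma,\gamma'$ on the same side, \eqref{tangent} shows that the parameters of $f(\gamma(\tau))$ and $f(\gamma'(\tau))$ are asymptotic to $\tau$ and differ by $o(|\gamma(\tau)-\gamma'(\tau)|)$. Hence $\phi\gamma-\phi\gamma'$ and $\gamma-\gamma'$ have the same leading term. Between two finite sets of series there is at most one bijection with this property, because it preserves the total order in which $\gamma>\gamma'$ when the leading coefficient of $\gamma-\gamma'$ is lexicographically positive.

Let $\Pi_j$ be the set of series with exponents in $2^{-j}\Z_{(2)}$. Let $\sigma_j$ be the involution of $\Pi_j$ that changes the sign of $\tau^\lambda$ when $2^j\lambda$ is odd in $\Z_{(2)}$. Substituting $\tau=s^n$, with $n$ minimal, and replacing $s$ by $-s$ gives the partner of a half-branch $\gamma$. If $\gamma\in\Pi_j\setminus\Pi_{j-1}$ with $j\ge1$, the partner is $\sigma_j\gamma$, on the same side. If $\gamma\in\Pi_0$, it is $\sigma_0\gamma$, on the opposite side. For $j\ge1$ the fixed set of $\sigma_j$ is $\Pi_{j-1}$.

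For large $j$, $\phi$ maps $X_\pm\cap\Pi_j$ onto $Y_\pm\cap\Pi_j$. Whenever this holds, $\sigma_j\phi\sigma_j$ is another bijection of these sets that preserves the leading terms of differences, so it equals $\phi$. For $j\ge1$ it follows that $\phi$ maps $X_\pm\cap\Pi_{j-1}$ onto $Y_\pm\cap\Pi_{j-1}$. By descending induction $\phi$ commutes with every $\sigma_j$, and so it preserves the pairing.
\end{proof}

\subsection{Limits of the invariance}

Let $\beta(X)=\sum\beta_i(X)t^i$ be the virtual Poincar\'e polynomial. The following is a variant of the standard comparison of two tangent circles with a figure eight \cite{virtual}.

\begin{example}
In $S^1\times\C$, with coordinates $(e^{i\theta},w)$, let
$$
X=\{w^2=(1-\cos\theta)^2\},\qquad Y=\{w^2=e^{i\theta}(1-\cos\theta)^2\}.
$$
The set $X$ consists of two circles with one common point, and $Y$ is one circle with two points identified. So $\beta(X)=1+2t$ and $\beta(Y)=t$. The map $(e^{i\theta},w)\mapsto(e^{i\theta},e^{i\theta/2}w)$, $0\le\theta\le2\pi$, is a semialgebraic homeomorphism $X\to Y$. It is bi-Lipschitz: on each side of the singular point it extends to a smooth diffeomorphism, and the distance between points on opposite sides is comparable to the sum of their distances to the singular point.

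Now let $\eta$ be a smooth increasing homeomorphism of $[0,2\pi]$ whose derivatives all vanish at the endpoints. Then
$$
(e^{i\theta},w)\mapsto\Big(e^{i\eta(\theta)},\ e^{i\eta(\theta)/2}\,\frac{1-\cos\eta(\theta)}{1-\cos\theta}\,w\Big)
$$
is a smooth homeomorphism $X\to Y$. Thus the hypothesis on $f\inv$ in Theorem \ref{main} cannot be dropped. Nor can compactness: a hyperbola and two parallel lines are Nash diffeomorphic, with virtual Poincar\'e polynomials $t-1$ and $2t$.
\end{example}

\begin{rem}
Our proof of Theorem \ref{bounded} gives no explicit value of $k$. We do not know whether $k=1$ suffices in dimensions greater than one, or even whether $k$ can be chosen independently of the complexity.
\end{rem}

\section{Appendix: Quotients of smooth functions}

The following lemma is related to Joris's theorem that a function with smooth square and smooth cube is smooth \cite{joris}. The idea of estimating in the complex domain comes from the proof of that theorem by holomorphic approximation, outlined by the MathOverflow contributor ``fedja'' and developed by Thilliez \cite{thilliez}. A reduction to directional derivatives is also used in \cite{NRS}.

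\begin{lem}\label{quotient}
Let $e,m,r\ge1$ and $k=(r+2)em$. Let $p,q,a_1,\dots,a_e$ be $C^k$ functions on an open subset of $\R^d$. Suppose that $q$ vanishes to order at most $m$ at every point, and that
$$
p^e+a_1p^{e-1}q+\dots+a_eq^e=0.
$$
Then $p/q$ extends from $\{q\ne0\}$ to a $C^r$ function.
\end{lem}

\begin{proof}
We work on a small ball $\Omega$ about a zero of $q$. There are an integer $1\le\mu\le m$ and a nonempty open set of unit vectors $v$ such that $|\partial_v^\mu q|$ is uniformly bounded away from zero on $\Omega$. We first bound $\partial_v^j(p/q)(x)$ for $j\le r+1$, where $x\in\Omega$ and $q(x)\ne0$. The positive constants $c$, $C$, $\delta$ below do not depend on $x$ or $v$.

Let $P,Q,A_i$ be the Taylor polynomials of order $k$ of $p,q,a_i$ on the line $x+zv$. We regard $z$ as a complex variable. Their coefficients are bounded, so
\begin{equation}\label{error}
|P^e+A_1P^{e-1}Q+\dots+A_eQ^e|\le C|z|^k\qquad(|z|\le1).
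\end{equation}
Choose $\delta\le1/4$ such that $|Q^{(\mu)}|\ge c$ for $|z|\le\delta$. Let $z_l$ be the roots of $Q$. There are at most $k$ of them, and they are nonzero. The ratio $Q^{(\mu)}/Q$ is a sum of at most $k^\mu$ products of $\mu$ factors $(z-z_l)\inv$. Therefore
\begin{equation}\label{lower}
|Q(z)|\ge c\,\min_l|z-z_l|^\mu\qquad(|z|\le\delta).
\end{equation}

Let $D$ be obtained from the disk $|z|\le\delta$ by removing the disks $|z-z_l|<|z_l|^{r+2}$, for all roots with $|z_l|\le2\delta$. Then $0$ is an interior point of $D$, and $Q$ has no zero on $D$. For $z\in D$ and every root we have
$$
|z-z_l|\ge(|z|/2)^{r+2}.
$$
This is clear if $|z_l|>2\delta$ or $|z_l|\le|z|/2$, and otherwise it follows from the definition of $D$. So \eqref{lower} gives $|Q|^e\ge c|z|^k$ on $D$. Put $U=P/Q$. By \eqref{error}, the function $U^e+A_1U^{e-1}+\dots+A_e$ is uniformly bounded on $D$. Hence $|U|\le C$ on $D$.

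Cauchy's formula gives
$$
\partial_v^j(p/q)(x)=U^{(j)}(0)=\frac{j!}{2\pi i}\int_{\partial D}\frac{U(z)}{z^{j+1}}\,dz.
$$
The outer circle contributes at most $C\delta^{-j}$. On the circle about $z_l$ we have $|z|\ge|z_l|/2$, so it contributes at most $C|z_l|^{r+1-j}$. This proves the bound for $j\le r+1$.

On a segment of $\Omega$ with direction $v$, the zeros of $q$ are isolated and of order at most $m$. The integral equation gives $|p|\le C|q|$. So the restriction of $p/q$ to the segment extends to a function of class $C^{k-m}$, and $k-m\ge r+1$. By Fubini's theorem and integration by parts, the distributional derivatives $\partial_v^j(p/q)$, $j\le r+1$, are bounded functions on $\Omega$. As $v$ ranges over an open set, the operators $\partial_v^j$ span all partial derivatives of order $j$. Thus $p/q$ belongs to the Sobolev space $W^{r+1,\infty}(\Omega)$, which is contained in $C^r(\Omega)$.
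\end{proof}

\end{document}
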